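# Estimation of initial conditions from a sparse and noisy scalar time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far apart the samples of a noisy scalar signal may lie if the initial state of a chaotic flow is to be recovered from them. For precision $\delta$ and delay $\tau$, finitely many samples determine the state, without an initial guess, to within $\delta e^{(\kappa+o(1))\tau}$. Here $\kappa$ is the sum of the magnitudes of the negative Lyapunov exponents with the largest magnitude left out. Infinitely many samples do no better. The law holds for delays up to an explicit multiple of $\log(1/\delta)$. For sufficiently dissipative three-dimensional flows, including the Lorenz system with a typical observable, this multiple is exactly $1/|\lambda_3|$. Below that delay the error is essentially the noise level, and above it the error does not tend to zero.

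---

A chaotic flow stretches some differences between states and squeezes others. Stretching limits prediction. Squeezing limits the recovery of the initial state, because a difference that has shrunk below the measurement error cannot be seen. Maybhate and Amritkar [1] recovered the initial state of a $d$-dimensional flow from $d$ closely spaced, exact samples of one variable by a Newton-Raphson iteration. Their evidence is numerical, and they point out that the iteration may fail or reach a wrong root.

This raises the question of what can be guaranteed when no good guess is available, the samples are inexact, and they lie many Lyapunov times apart. We show that a finite record excludes all wrong roots, and we find the exact exponential rate at which noise is amplified. For an important class of flows we also find the exact delay at which recovery breaks down.

Embedding theory settles the case of exact data. There, $2d+1$ samples determine every state of a generic system [2,3], and $d+1$ determine almost every state [4]. For a given observable analytic system, $2d+1$ generic sampling times suffice [5]. The closest rigorous work on estimation is by Paulin et al. [6]. For quadratic systems with noisy, dense samples in a fixed window, they construct a starting point and prove that Newton's method converges. Stable embeddings with many delays are treated in [7]. The loss of accuracy at long delays was described by Casdagli et al. [8] as irrelevance, and noise amplification has been studied numerically through singular values [9]. To our knowledge, neither the growth rate of the error in the initial state nor the critical delay has been determined before.

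The result also bears on synchronization [10]. A replica started from the estimate follows the true trajectory throughout the record, with no condition on conditional Lyapunov exponents.

Consider a smooth ($C^\infty$) system
$$\dot x=F(x),\qquad x\in\mathbb R^d, \tag{1}$$
with flow $\phi_t$ and a compact set $K$ such that $\phi_tK\subset K$ for $t\ge0$. Let $h$ be the topological entropy of $\phi_1$ on $K$. The initial state $x$ is drawn from an ergodic invariant probability measure $\mu$ supported in the interior of $K$. Its Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_d$, and we assume $\lambda_d<0$. With $\lambda^\pm=\max(\pm\lambda,0)$, put
$$H=\sum_i\lambda_i^+,\qquad \Lambda=\sum_i\lambda_i^-,\qquad \kappa=\Lambda-|\lambda_d| .$$

A smooth scalar observable $g$ is read at times $t_0,\dots,t_{N-1}$, with arbitrary errors of size at most $\delta$. We treat two schemes.

* **(I) Equal spacing, typical observable.** Here $t_j=j\tau$, and $\mu$ is mixing and not a point mass. The observable is a given function plus a polynomial of degree at most $2N$, whose coefficient vector is uniform in a ball of any fixed radius. We set $\nu=1$.
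* **(II) Given observable, jittered times.** Here $t_j=j\tau+s_j$, with $s_j$ independent and uniform in $[0,1]$. For some $\nu\ge1$, the map $(g,\mathcal Lg,\dots,\mathcal L^\nu g)$, where $\mathcal L=F\cdot\nabla$, has at $\mu$-almost every point rank $d$ and a value taken at no other point of $K$.

Scheme (I) is the setting of [3,4], and the condition in (II) is essentially that of [6]. Jitter is used against aliasing in linear filtering in [11]. The estimator knows $F$, $g$, $K$ and the sampling times. Probabilities refer to $x$ together with the polynomial or the jitter.

Call $y\in K$ *consistent* with sample $j$ if $|g(\phi_{t_j}y)-g(\phi_{t_j}x)|\le2\delta$. Define
$$R_N=\sup\{|y-x|:\ y\in K\text{ is consistent with samples }0,\dots,N-1\},$$
and define $R_\infty$ in the same way, using all $j\ge0$. Any state that fits the data to within $\delta$ lies within $R_N$ of $x$. Conversely, $x$ and a consistent $y$ can produce identical data, so every estimator errs by at least $|y-x|/2$ on one of them.

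**Theorem.** *In either scheme let $\tau\to\infty$, with $\delta=\delta(\tau)>0$.*

*(a) For every $A>\max(\Lambda,\,H+\nu h)$ there is an $N$ such that, if $\delta\le e^{-A\tau}$, then*
$$\frac1\tau\log\frac{R_N}{\delta}\to\kappa,\qquad \frac1\tau\log\frac{R_\infty}{\delta}\to\kappa\qquad\text{in probability.} \tag{2}$$

*(b) If $A$ is large enough, one can take $N=d\nu+1$. In scheme (I) this is $d+1$.*

*(c) Suppose that exactly one exponent is negative and that $\mu$ has positive entropy. If $A<\Lambda$ and $\delta\ge e^{-A\tau}$, then $\liminf R_\infty>0$ almost surely.*

The difference $\Lambda-H=-\int\operatorname{div}F\,d\mu$ is the mean rate of volume contraction. If it is at least $\nu h$ in case (c), then (a) and (c) meet at the sharp critical delay
$$\tau_c=\frac{\log(1/\delta)}{|\lambda_d|}. \tag{3}$$

We begin the proof with the linearized flow. Write $x(t)=\phi_tx$, $J(t)=DF(x(t))$ and $c(t)=Dg(x(t))$, and let $U(t,u)$ be the propagator of $\dot w=Jw$. Let $\chi_1>\chi_2>\cdots$ be the distinct exponents, $m_i$ their multiplicities, and $P_i(t)$ the projections onto the Oseledets spaces, which we call *blocks*. Let $\ell$ bound $\|DF\|$ on the convex hull of $K$. Distances between orbits in $K$ change by a factor of at most $e^{\ell t}$ in time $t$. When quoting theorems for compact manifolds, we modify $F$ away from $K$ and regard (1) as a flow on a torus.

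Fix $N$, $L>N$ and $b>0$. Then choose a small $\eta>0$, put $Q=e^{\eta\tau}$, and take $\tau$ large. Constants $C$ are independent of $\tau$ and $\delta$. The power in $Q^{O(1)}$ depends only on $d$.

**Lemma 1.** *With probability tending to one,*
$$\|U(t,u)P_i(u)\|\le Qe^{\chi_i(t-u)}\qquad(0\le t,u\le L\tau), \tag{4}$$
*and for every $v$ in block $i$ at time $0$ and every set $S$ of $m_i$ indices below $N$,*
$$\max_{j\in S}e^{-\chi_it_j}|c(t_j)U(t_j,0)v|\ge Q^{-3d}|v|. \tag{5}$$

*Proof.* Oseledets' theorem [12] gives uniform growth rates on each block and subexponential growth of $\|P_i(t)\|$. This implies (4).

For $j\in S$, let $a_j$ be the covector $e^{-\chi_it_j}c(t_j)U(t_j,0)$ restricted to the block. Choose a unit vector $v_j$ of the block that is annihilated by the earlier covectors of $S$. We claim that, with probability tending to one,
$$|c(t_j)U(t_j,0)v_j|\ge Q^{-1}|U(j\tau,0)v_j|. \tag{6}$$

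In scheme (I), mixing shows that the points $x(t_j)$, $j<N$, are separated by a fixed distance, except with arbitrarily small probability. Polynomials of degree $2N-1$ with bounded coefficients then interpolate any unit gradients at these points. Given $x$, the joint law of the $c(t_j)$ therefore has bounded density and bounded support. Since $v_j$ does not depend on $c(t_j)$, inequality (6) fails with conditional probability $O(1/Q)$.

In scheme (II), for almost every $z$ the rank condition holds at $\phi_sz$ for almost every $s$. For $v\ne0$, the function $s\mapsto D(g\circ\phi_s)(z)v$ has a nonzero derivative of order at most $\nu$ at each such $s$. Its zero set is thus null. By compactness of the unit sphere,
$$\psi(z,\gamma)=\sup_{|v|=1}\operatorname{Leb}\{s\in[0,1]:|D(g\circ\phi_s)(z)v|\le\gamma\}\to0\quad\text{as }\gamma\to0 .$$
Since $v_j$ does not depend on $s_j$, inequality (6) fails with probability at most $\int\psi(z,1/Q)\,d\mu\to0$.

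By (4) and (6), each $a_j$ has norm at most $CQ$ and distance at least $Q^{-2}/C$ from the span of the earlier ones. Their determinant is at least $(Q^{-2}/C)^{m_i}$ in magnitude, so their least singular value is at least $Q^{-3m_i+1}/C$. This gives (5). ∎

We now assume (4) and (5), and study a nonvanishing solution of
$$\dot w=J(t)w+f(t),\qquad |f|\le e^{-b\tau}|w|, \tag{7}$$
on an interval $I\subset[0,L\tau]$. Put $\theta=Q^{-3d-2}$ and $M_\chi(t)=e^{-\chi t}|w(t)|$. For $j<N$ with $t_j\in I$, call sample $j$ *blind* if $|c(t_j)w(t_j)|\le\theta|w(t_j)|$. Call block $i$ *present* at $t_j$ if $|P_iw(t_j)|\ge\theta|w(t_j)|$. At least one block is always present.

The next lemma says, roughly, that $\log|w|$ is convex and that each blind sample uses up one Lyapunov exponent.

**Lemma 2.** *(i) For $u_1\le t\le u_2$ in $I$ and any real $\chi$,*
$$M_\chi(t)\le2dQ\max\{M_\chi(u_1),M_\chi(u_2)\}.$$
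*The term at $u_2$ may be dropped if $\chi\ge\lambda_1$, and the term at $u_1$ if $\chi\le\lambda_d$.*

*(ii) If block $i$ is present at $t_j$, then $M_{\chi_i}(t_j)\le(2Q/\theta)M_{\chi_i}(u)$ for all $u\in I$.*

*(iii) The exponents of blocks present at a later sample are at least those of blocks present at an earlier one.*

*(iv) If $k\ge1$ samples are blind and all blocks present at them belong to a set $\mathcal I$, then $k<\sum_{i\in\mathcal I}m_i$. In particular, $k<d$.*

*Proof.* Put $\zeta=QL\tau e^{-b\tau}$. For small $\eta$ we have $4dQ\zeta\le\theta$. If $(\chi_i-\chi)(t-u)\le0$, variation of constants and (4) give
$$e^{-\chi t}|P_iw(t)-U(t,u)P_iw(u)|\le\zeta\max M_\chi, \tag{8}$$
where the maximum is over times between $u$ and $t$. Use $u=u_1$ when $\chi_i<\chi$, use $u=u_2$ when $\chi_i>\chi$, and use either when $\chi_i=\chi$. Summing over blocks shows that the maximum $M^*$ on $[u_1,u_2]$ satisfies
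$$M^*\le dQ\max\{M_\chi(u_1),M_\chi(u_2)\}+d\zeta M^*.$$
This proves (i), including its one-sided forms.

Write $M=M_{\chi_i}$. Inserting (i) into (8) gives, for all $t,u\in I$,
$$e^{-\chi_it}|P_iw(t)-U(t,u)P_iw(u)|\le\tfrac\theta2\max\{M(t),M(u)\}. \tag{9}$$
If block $i$ is present at $t_j$, then $\theta M(t_j)\le QM(u)+\frac\theta2\max\{M(t_j),M(u)\}$. This proves (ii).

If block $i$ is present at $t_j$ and block $i'$ at a later sample, two applications of (ii) give $(\chi_i-\chi_{i'})(\tau-1)\le2\log(2Q/\theta)$. For small $\eta$ this forces $\chi_i\le\chi_{i'}$, which is (iii).

By (iii), at most $|\mathcal I|-1$ of the samples in (iv) have two or more blocks present. It remains to show that at most $m_i-1$ of them have block $i$ alone present. Suppose that $m_i$ do, and let $t_*$ be the one at which $M$ is largest. Put $v=U(0,t_*)P_iw(t_*)$. By (4), $|v|\ge M(t_*)/2Q$. At each of these samples, blindness, the bound $|w-P_iw|\le d\theta|w|$ and (9) give
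$$e^{-\chi_it_j}|c(t_j)U(t_j,0)v|\le C\theta M(t_*)\le CQ^{-3d-1}|v|.$$
This contradicts (5). ∎

Two consequences will be used repeatedly. Suppose that samples $j,\dots,j+k-1$ are blind. Whenever the adjacent sampling times lie in $I$,
$$|w(t_j)|\le Q^{O(1)}e^{\lambda_{k+1}\tau}|w(t_{j-1})|, \tag{10}$$
$$|w(t_{j+k-1})|\le Q^{O(1)}e^{-\lambda_{d-k}\tau}|w(t_{j+k})|. \tag{11}$$
For (10), let $\chi_i$ be the smallest exponent present at $t_j$. By (iii) and (iv), at least $k+1$ exponents are $\ge\chi_i$, so $\chi_i\le\lambda_{k+1}$. Now apply (ii). For (11), argue in the same way with the largest exponent present at $t_{j+k-1}$.

We return to the nonlinear system. Let $y\ne x$ be consistent with the first $N$ samples, and put $w(t)=\phi_ty-x(t)$. Say that the orbits are *close* when $|w|\le e^{-2b\tau}$. Equation (7) holds while they are close. Consistency gives $|c\,w|\le2\delta+C|w|^2$ at each sample. Hence $|w(t_j)|\le4\delta/\theta$ at any sample where the orbits are close and which is not blind.

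If the orbits are close on $[t_m,t_{m+d-1}]$, one of these $d$ samples is not blind. Applying (11) to each step up to the first such sample, with $k=1,2,\dots$, gives
$$|w(t_m)|\le Q^{O(1)}\delta\,e^{(\lambda_{d-1}^-+\dots+\lambda_1^-)\tau}=Q^{O(1)}\delta e^{\kappa\tau}. \tag{12}$$

**Lemma 3.** *Let $\delta\le e^{-A\tau}$ with $A\ge\max(\Lambda,H)+3b$. If $|w(t_j)|\le e^{-(H+3b)\tau}$ for one $j\le N-d$, then the orbits are close on all of $[t_0,t_{N-1}]$.*

*Proof.* We first go forward. Suppose that they are close on $[t_j,t_m]$. Let $q$ be the last index in $[j,m]$ that equals $j$ or is not blind. Then $|w(t_q)|\le Q^{O(1)}e^{-(H+3b)\tau}$, and samples $q+1,\dots,m$ are blind. By (10),
$$|w(t_m)|\le Q^{O(1)}e^{(H-\lambda_1^+)\tau}|w(t_q)|.$$
As long as closeness persists in $[t_m,t_{m+1}]$, Lemma 2(i) with $\chi=\lambda_1^+$ gives $|w|\le Q^{O(1)}e^{-3b\tau}<e^{-2b\tau}$. By continuity it persists throughout that interval. Induction reaches $t_{N-1}$.

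We now go backward. Suppose that the orbits are close on $[t_m,t_{N-1}]$, where $1\le m\le N-d$. As long as closeness persists in $[t_{m-1},t_m]$, inequality (12) and Lemma 2(i) with $\chi=\lambda_d$ give
$$|w|\le Q^{O(1)}\delta e^{(\kappa+|\lambda_d|)\tau}\le Q^{O(1)}e^{-3b\tau}.$$
Again closeness persists, and induction reaches $t_0$. ∎

One near approach therefore suffices. The next lemma excludes the wrong roots that never make one.

**Lemma 4.** *Fix $n\le N$ and $\epsilon>0$, and let $\delta\to0$ and $\rho\ge2\delta$. For large $\tau$, the probability that some $y\in K$ is consistent with the first $n$ samples, with $|w(t_j)|\ge\rho$ at all of them, is at most*
$$\epsilon+CQ\,e^{nh\tau}\,\delta^{-d}(\delta/\rho)^{n/\nu}. \tag{13}$$

*Proof.* We use Yomdin's reparametrization theorem [13]. For a $C^\infty$ map and any $\eta'>0$, every Bowen ball of length $T$ and sufficiently small fixed radius is covered by at most $Ce^{\eta'T}$ images of unit cubes of dimension at most $d$. On each cube, the parametrization composed with any of the first $T$ iterates is $1$-Lipschitz.

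Cover $K$ by $Ce^{(h+\eta')T}$ such balls, with $T=\lceil n\tau\rceil$, and subdivide the cubes. This gives a nonrandom set $Y\subset K$ with
$$|Y|\le CQe^{nh\tau}\delta^{-d}$$
such that every orbit from $K$ stays within $\delta$ of an orbit from $Y$ up to time $n\tau$. A state $y$ as in the lemma thus yields $y'\in Y$ with
$$|g(\phi_{t_j}y')-g(x(t_j))|\le C\delta,\qquad|\phi_{t_j}y'-x(t_j)|\ge\rho/2\qquad(j<n). \tag{14}$$
We discard one event of probability at most $\epsilon$ and show that each $y'$ then contributes at most $C(\delta/\rho)^{n/\nu}$.

In scheme (I) we adapt the interpolation argument of [3]. By mixing and the random linear part of $g$, the values $g(x(t_j))$ are separated by a fixed amount outside the discarded event. By (14), we then need only count those $y'$ for which $\phi_{t_j}y'$ is at least a fixed distance from $\phi_{t_i}y'$ and $x(t_i)$ for all $i\ne j$. This is a condition on $x$ and $y'$ alone. A product of $2n-1$ affine factors equals $1$ at $\phi_{t_j}y'$, vanishes at the other $2n-1$ points, and has coefficients at most $C/\rho$. The affine map from the coefficients of $g$ to the $n$ differences of readings therefore has $n$ singular values at least $\rho/C$. So (14) has probability at most $C(\delta/\rho)^n$.

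In scheme (II), let $\Omega_\gamma$ be the set of $z$ such that
$$\max_{i\le\nu}|\mathcal L^ig(y)-\mathcal L^ig(z)|\ge\gamma|y-z|\quad\text{for all }y\in K.$$
The rank and uniqueness conditions, with compactness of $K$, give $\mu(\Omega_\gamma)\to1$ as $\gamma\to0$. Fix $\gamma$ so that all $x(t_j)$, $j<n$, lie in $\Omega_\gamma$ with probability at least $1-\epsilon$. Put
$$G(s)=\frac{g(\phi_{j\tau+s}y')-g(x(j\tau+s))}{|\phi_{j\tau}y'-x(j\tau)|},\qquad 0\le s\le1 .$$
The $C^{\nu+1}$ norm of $G$ is bounded. If (14) holds and $x(t_j)\in\Omega_\gamma$, then $|G(s_j)|\le C\delta/\rho$ and $\max_{i\le\nu}|G^{(i)}(s_j)|\ge e^{-\ell}\gamma$.

Divide $[0,1]$ into a bounded number of short intervals. On any interval containing such an $s_j$, one derivative of order at most $\nu$ exceeds $e^{-\ell}\gamma/2$ in magnitude throughout. The sublevel estimate [14] states that $|G^{(i)}|\ge m$ on an interval, with $i\ge1$, implies $\operatorname{Leb}\{|G|\le u\}\le C_i(u/m)^{1/i}$ there. The case $i=0$ cannot occur when $\delta/\rho$ is small, and otherwise there is nothing to prove. Hence the admissible $s_j$ have measure at most $C(\delta/\rho)^{1/\nu}$. Independence of the $s_j$ completes the proof. ∎

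We can now prove the upper bounds in (2). For (a), choose $b$ so that $A>\max(\Lambda,H+\nu h)+3b$. Take $\rho=e^{-(H+3b)\tau}$, $n>d\nu$ and $N=n+d-1$. The second term of (13) is at most
$$C\exp\Big\{\tau\Big[Ad+\eta-\frac n\nu\,(A-H-3b-\nu h)\Big]\Big\},$$
which tends to zero if $n$ is large. With probability tending to one, Lemma 3 then applies to every consistent $y\ne x$. Inequality (12) with $m=0$ gives $R_\infty\le R_N\le Q^{O(1)}\delta e^{\kappa\tau}$.

For (b), take $b=1$, $n=N=d\nu+1$ and $\rho=e^{-(\ell N+2)\tau}$. The second term of (13) is at most $\delta^{1/\nu}e^{C\tau}$, which tends to zero if $A$ is large. An approach within $\rho$ at one sample implies closeness on the whole record, by the Lipschitz bound on the flow. So (12) applies again. In both cases $\eta$ is arbitrarily small.

Next we prove the matching lower bound. In both cases we may assume $A\ge\Lambda+3b$. Let $p$ be the number of negative exponents, and fix $\gamma>0$ smaller than all their magnitudes. By the stable manifold theorem [12], almost every $x$ lies on a $p$-dimensional smooth disc on which
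$$|\phi_ty-\phi_ty'|\le C(x)e^{-\gamma t}|y-y'|\qquad(t\ge0). \tag{15}$$
Choose $L$ with $\gamma L>\ell d+1$, so that also $\gamma L>\kappa$. Fix $\epsilon>0$. Let $D$ be a closed subdisc centred at $x$, of radius $a=\delta e^{(\kappa-\epsilon)\tau}\le e^{-3b\tau}$. With probability tending to one, $D$ exists, lies in $K$, and $C(x)\le Q$.

For distinct $y,y'\in D$, the difference $w=\phi_ty-\phi_ty'$ satisfies (7) on $[0,L\tau]$. Any sample at which the two readings coincide is blind. No block with $\chi_i\ge0$ is present at $t_0,\dots,t_{p-1}$. Otherwise Lemma 2(ii) and (15) would give $|w(t_j)|\le Q^{O(1)}e^{-\gamma L\tau}|w(0)|$, whereas $|w(t_j)|\ge e^{-\ell d\tau}|w(0)|$. By Lemma 2(iv), these $p$ samples cannot all be blind. Thus the map $\Psi:D\to\mathbb R^p$ formed by the first $p$ readings is injective.

By invariance of domain, $\Psi(\operatorname{int}D)$ is a bounded open set containing $\Psi(x)$. The ray from $\Psi(x)$ along the last coordinate must therefore meet $\Psi(\partial D)$. This gives $y\in\partial D$ whose first $p-1$ readings equal those of $x$.

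Put $w=\phi_ty-x(t)$. For $1\le q\le p-1$, the $p-1-q$ samples from $q$ to $p-2$ are blind. Repeating the proof of (10) with only the negative exponents gives
$$|w(t_q)|\le Q^{O(1)}e^{\lambda_{d-q}\tau}|w(t_{q-1})|.$$
Multiplying these inequalities yields $|w(t_{p-1})|\le Q^{O(1)}ae^{-\kappa\tau}$. A bound of the same form holds for $t\ge L\tau$ by (15), and on $[t_{p-1},L\tau]$ by Lemma 2(i) with $\chi=0$. All the remaining readings thus differ by at most $Q^{O(1)}\delta e^{-\epsilon\tau}$, which is below $2\delta$ for small $\eta$. Hence $R_\infty\ge a/2$. This proves (a) and (b).

Finally we prove (c). The point $z=x(t_0)$ has law $\mu$, and its stable manifold $W^s(z)$ is a curve. It suffices to find $y'\in W^s(z)$ with
$$y'\ne z,\qquad g(y')=g(z),\qquad y=\phi_{-t_0}y'\in K .$$
Indeed, the orbits of $y$ and $x$ converge at every exponential rate less than $\Lambda$. This fixed state $y\ne x$ is then consistent with all samples once $\tau$ is large.

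Almost surely, $Dg$ does not vanish on the stable line. In scheme (I) this follows from the random linear part of $g$. In scheme (II) it follows from the null zero sets in Lemma 1, invariance of the stable line, and Fubini's theorem. Up to a null set, the state space therefore splits into countably many measurable sets $B$, each with constants $r,\sigma>0$ such that:

* every point of $B$ is the midpoint of a stable arc of length $2r$ that stays in $K$ under the backward flow for unit time;
* the slope of $g$ along this arc is at least $\sigma$ in magnitude;
* the oscillation of $g$ on $B$ is less than $\sigma r$.

Choose $T>0$ such that $\phi_T$ is ergodic; all but countably many $T$ qualify [15]. By Ledrappier and Young [16], there is a measurable partition $\xi$ subordinate to the stable manifolds such that the atoms $\xi_n(z)=\phi_{-nT}\,\xi(\phi_{nT}z)$ increase to $W^s(z)$. Moreover, the conditional entropy of $\xi$ given $\xi_1$ equals the entropy of $\phi_T$, which is positive. Let $\mu_n^z$ be the conditional measure on $\xi_n(z)$. For fixed $m$, Birkhoff's theorem gives
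$$-\frac1n\log\mu_n^z(\xi_m(z))\to h_\mu(\phi_T)>0 .$$
Every bounded arc of $W^s(z)$ lies in some $\xi_m(z)$, so its $\mu_n^z$-measure tends to zero. On the other hand, the reverse martingale theorem shows that $\mu_n^z(B)$ has a positive limit for almost every $z\in B$.

Hence $W^s(z)$ contains a point $z'\in B$ at arc distance greater than $2r$ from $z$. On the arc around $z'$, the function $g$ takes every value within $\sigma r$ of $g(z')$. In particular it takes the value $g(z)$, at a point $y'\ne z$. This completes the proof of the theorem. ∎

Part (b) gives a numerical procedure that needs no initial guess. Fix a large $A$, put $\delta_0=e^{-A\tau}$, and suppose $\delta\le\delta_0/2$.

1. Search a net in $K$ of spacing $\delta_0e^{-\ell N\tau}/C$ for a point whose $N$ readings are within $\delta_0$ of the data. A net point next to $x$ qualifies. By (b), every point that qualifies is within $\delta_0e^{(\kappa+\epsilon)\tau}$ of $x$.
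2. From this point, apply Newton-Raphson iteration to the first $d$ readings, as in [1], with the Jacobian obtained from the variational equation.

By Lemma 2 with $f=0$ and (11), the inverse Jacobian at $x$ has norm at most $e^{(\kappa+\epsilon)\tau}$. The second derivatives are at most $Ce^{2\ell d\tau}$. For large $A$, the Newton-Kantorovich theorem therefore gives quadratic convergence to a point within $C\delta e^{(\kappa+\epsilon)\tau}$ of $x$. All of this holds with probability tending to one. The size of the net is exponential in $\tau$ but independent of $\delta$.

We note two earlier ideas related to the proof. For a diagonal linear system, $e^{\kappa\tau}$ is the order of the norm of an inverse Vandermonde matrix [17]. Lemma 2 carries this estimate over to fluctuating and repeated exponents and to nonlinear differences. Asymptotic pairs of orbits, used in (c), are known to exist whenever the entropy is positive and to obstruct noise removal [18]. Here they must also share their first reading exactly.

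As a first example, take the Lorenz system with the classical parameters $(10,28,8/3)$, a trapping ellipsoid $K$, and the physical measure. This measure exists, is mixing and has positive entropy [19]. Thus $\lambda_1>0=\lambda_2>\lambda_3$ and $\kappa=0$. The contraction rate is $41/3$, while Pogromsky and Matveev [20] proved
$$h\le\frac{\sqrt{1201}-11}{2}<12<\frac{41}{3}.$$
In scheme (I), Eq. (3) therefore holds without further hypotheses. For $\tau\le(1-\epsilon)\tau_c$, finitely many samples give the initial state with error $\delta e^{o(\tau)}$. For $\tau\ge(1+\epsilon)\tau_c$, the whole infinite record leaves an error that does not tend to zero.

As a second example, take the Rössler system with positive parameters,
$$\dot x_1=-x_2-x_3,\qquad\dot x_2=x_1+a_1x_2,\qquad\dot x_3=a_2+x_3(x_1-a_3).$$
Each of the three observables used in [1] fits scheme (II) with $\nu=2$.

* From $x_2$ we obtain $x_1=\dot x_2-a_1x_2$ and $x_3=-\dot x_1-x_2$.
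* From $x_3\neq0$ we obtain $x_1=a_3+(\dot x_3-a_2)/x_3$ and $x_2=-\dot x_1-x_3$.
* From $x_1$, the equations for $\dot x_1$ and $\ddot x_1$ are linear in $(x_2,x_3)$, with determinant $\pm(x_1-a_1-a_3)$.

No orbit lies in the plane $x_3=0$, since $a_2\ne0$. None lies in the plane $x_1=a_1+a_3$, since that would force $a_1+a_2+a_3=0$. By analyticity, orbits meet these planes at isolated times, so both have measure zero. For any trapping region and any ergodic measure of positive entropy supported in its interior, part (b) shows that seven samples give the initial state with error $\delta e^{o(\tau)}$.

We now apply the result to synchronization. Under the hypotheses of (a), start a replica of (1) from any state that fits the data. Lemma 3 shows that, with probability tending to one, it stays within $e^{-2b\tau}$ of the true orbit throughout the record, including between samples. One of the last $d$ samples is not blind. By (10), the error at the last sample is therefore at most
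$$\delta\,e^{(\lambda_2^++\dots+\lambda_d^++o(1))\tau}.$$
With a single positive exponent this is $\delta e^{o(\tau)}$. Conditional Lyapunov exponents play no role.

To summarise, a finite, sparse and noisy scalar record determines the initial state globally, with the optimal error $\delta e^{(\kappa+o(1))\tau}$. For chaotic flows with one negative exponent and sufficient dissipation, recovery ends abruptly at the delay (3). These statements are asymptotic, concern smooth systems, and assume only that the initial state lies in $K$. With several negative exponents, or with contraction rate below $\nu h$, part (a) gives a sufficient range of delays and the exact critical delay remains open.

---

[1] A. Maybhate and R. E. Amritkar, arXiv:nlin/0002024 (2000).

[2] F. Takens, Lecture Notes in Math. **898**, 366 (1981); D. Aeyels, SIAM J. Control Optim. **19**, 595 (1981).

[3] T. Sauer, J. A. Yorke and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

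[4] K. Barański, Y. Gutman and A. Śpiewak, Nonlinearity **33**, 4940 (2020).

[5] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[6] D. Paulin, A. Jasra, D. Crisan and A. Beskos, Found. Comput. Math. **19**, 485 (2019).

[7] A. Eftekhari, H. L. Yap, M. B. Wakin and C. J. Rozell, Phys. Rev. E **97**, 022222 (2018).

[8] M. Casdagli, S. Eubank, J. D. Farmer and J. Gibson, Physica D **51**, 52 (1991).

[9] U. Parlitz, J. Schumann-Bischoff and S. Luther, Chaos **24**, 024411 (2014).

[10] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[11] S. Y. Park and A. Sahai, arXiv:1308.6107 (2013).

[12] D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979).

[13] Y. Yomdin, Israel J. Math. **57**, 285 (1987); J. Buzzi, Israel J. Math. **100**, 125 (1997).

[14] A. Carbery, M. Christ and J. Wright, J. Amer. Math. Soc. **12**, 981 (1999).

[15] C. Pugh and M. Shub, Compositio Math. **23**, 115 (1971).

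[16] F. Ledrappier and L.-S. Young, Ann. of Math. **122**, 509 (1985).

[17] W. Gautschi, Numer. Math. **4**, 117 (1962).

[18] F. Blanchard, B. Host and S. Ruette, Ergodic Theory Dynam. Systems **22**, 671 (2002); S. P. Lalley, Ann. Statist. **27**, 461 (1999).

[19] W. Tucker, Found. Comput. Math. **2**, 53 (2002); S. Luzzatto, I. Melbourne and F. Paccaut, Commun. Math. Phys. **260**, 393 (2005); V. Araújo, M. J. Pacifico, E. R. Pujals and M. Viana, Trans. Amer. Math. Soc. **361**, 2431 (2009).

[20] A. Yu. Pogromsky and A. S. Matveev, Nonlinearity **24**, 1937 (2011).
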